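\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\tM}{\mathscr M}
\newcommand{\tL}{\mathscr L}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ya}{\mathcal Y_{\mathrm{alg}}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bG}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\EH}{EH}
\DeclareMathOperator{\MA}{MA}
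\DeclareMathOperator{\DHm}{DH}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}

\title{A minimax formula for the Einstein-Hilbert functional of a polarized manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Lahdili, Legendre and Scarpa attached to a test configuration of a polarized manifold $(M,L)$ the limits $\EH_s$ of the CR Einstein-Hilbert functional, and proved that they bound the CR Yamabe invariant of $(M,L)$ from above. We show that the CR Yamabe invariant and the infimum of these limits always have the same sign, and that they are equal when they are not positive. This gives an algebraic criterion for positive Tanaka-Webster scalar curvature. It also shows that, when the average scalar curvature is non-positive, K-semistability is equivalent to the CR Yamabe invariant taking its topological value. Finally, we prove that the equality can fail in the positive range, where the CR Yamabe invariant is not an algebraic invariant at all.

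\tableofcontents

\section{Introduction}

A test configuration can obstruct the existence of constant scalar curvature K\"ahler metrics in a quantitative way. The first instance is Donaldson's lower bound for the Calabi functional \cite{Do}, and whenever such a bound is found one asks whether it is sharp. We answer this question for the bound given by the CR Einstein-Hilbert functional, which was brought into the subject by Lahdili, Legendre and Scarpa \cite{LLS1}.

\subsection{The CR Yamabe invariant and test configurations}

Let $L$ be an ample line bundle on a compact connected complex manifold $M$ of dimension $n$. A K\"ahler form $\omega\in c_1(L)$ and a positive function $f$ on $M$ define a CR-contact form $f^{-1}\eta_\omega$ on the circle bundle of $L$. Up to a positive dimensional constant, its Einstein-Hilbert functional is $\EH(\omega,f)=\bS(\omega,f)/\bV(\omega,f)^{n/(n+1)}$, where
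\[
\bS(\omega,f)=\int_M f^{-n}\big(S(\omega)+n(n+1)|\partial\log f|^2\big)\omega^n,\qquad
\bV(\omega,f)=\int_Mf^{-n-1}\omega^n,
\]
and $S(\omega)=\tr_\omega\Ric(\omega)$. Fix a compact torus $\bT$ acting on $(M,L)$. As in \cite{LLS2}, the CR Yamabe energy and the CR Yamabe invariant are
\[
\Y^\bT(\omega)=\inf_f\EH(\omega,f),\qquad \Y^\bT(M,L)=\sup_\omega\Y^\bT(\omega),
\]
with $\omega$ and $f$ invariant under $\bT$. We drop the superscript when $\bT$ is trivial.

Let $(\tM,\tL)$ be a smooth $\bT$-equivariant test configuration dominating $M\times\pr^1$, with reduced simple normal crossing central fibre, and with $\tL$ a relatively ample $\Q$-line bundle. A smooth circle-invariant metric on $\tL$, positively curved near the central fibre, gives a ray $\psi_t$ of metrics on $L$. The invariant studied in \cite{LLS1} is
\[
\EH_s(\tM,\tL)=\lim_{t\to\infty}\EH(dd^c\psi_t,1+s\dot\psi_t).
\]
By \cite[Theorem 1.4]{LLS1}, its derivative at $s=0$ is a positive multiple of the Donaldson-Futaki invariant. We allow every rational $s>0$ such that $1+s\dot\psi$ is positive on the central fibre, and set
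\[
\Ya^\bT(M,L)=\inf_{(\tM,\tL),\,s}\EH_s(\tM,\tL).
\]
The inequality $\Y^\bT(M,L)\le\EH_s(\tM,\tL)$ is proved for small $s$ in \cite[\S4]{LLS1} and \cite[Theorem 1.5]{LLS2}. Our main result provides the converse.

\begin{theorem}\label{thm:main}
For every $(M,L)$ and $\bT$ we have $\Y^\bT(M,L)\le\Ya^\bT(M,L)$. Moreover:
\begin{enumerate}[(i)]
\item $\Y^\bT(M,L)>0$ if and only if $\Ya^\bT(M,L)>0$;
\item if one of the two numbers is non-positive, then
\[
\sup_\omega\,\inf_f\,\EH(\omega,f)=\inf_{(\tM,\tL),\,s}\EH_s(\tM,\tL).
\]
\end{enumerate}
The common sign, and the common value in (ii), do not depend on $\bT$.
\end{theorem}

No stability assumption is made. By (i), some form $f^{-1}\eta_\omega$ has positive Tanaka-Webster scalar curvature exactly when $\Ya(M,L)>0$. In case (ii), \cite[Theorem 1.6]{LLS2} turns the formula into an identity of Donaldson type: the infimum of the $L^{n+1}$-norms of the Tanaka-Webster scalar curvatures equals $\sup(-\EH_s)$.

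Let $\bar S=n\,c_1(M).L^{n-1}/L^n$ and $\EH_0=\EH(\omega,1)=\bar S\,(L^n)^{1/(n+1)}$. Case (ii) applies whenever $\bar S\le0$.

\begin{corollary}\label{cor:Kss}
If $\bar S\le0$, the following are equivalent:
\begin{enumerate}[(a)]
\item $(M,L)$ is K-semistable;
\item $\Ya(M,L)=\EH_0$, that is, the trivial test configuration is a global minimiser;
\item $\Y(M,L)=\EH_0$.
\end{enumerate}
\end{corollary}

The implication (c)$\Rightarrow$(a) is \cite[Theorem 1.4]{LLS2}. Its converse is part of the conjecture stated after \cite[Proposition 1.9]{LLS2}. The other part of that conjecture, on approximate constant scalar curvature metrics, is not addressed here.

\subsection{The positive range}

It is natural to hope that $\Y=\Ya$ with no condition on the sign. This is false, even for manifolds with a constant scalar curvature K\"ahler metric.

\begin{theorem}\label{thm:counter}
For $R\ge1$ let $\Sigma_R=\C/(\Z+iR\Z)$, $M_R=\pr^1\times\Sigma_R$ and $L_R=\mathcal O(1)\boxtimes\mathcal O([0])$. Then $\Y(M_R,L_R)\to0$ as $R\to\infty$, whereas $\Ya(M_R,L_R)$ takes one and the same positive value for all but countably many $R$.
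\end{theorem}

The proof shows that $\Y$ can differ on polarized manifolds that are conjugate under an automorphism of the field $\C$. No other purely algebraic formula can therefore replace (ii) in the positive range. We do not decide whether $\Y^\bT=\Ya^\bT$ when $L=-K_M$, or in the toric setting of \cite[\S5]{LST}.

\subsection{Ribbons of contact forms driven by a geodesic}

To prove Theorem \ref{thm:main} one has to construct metrics with a lower bound on the Tanaka-Webster scalar curvature. We replace this fourth order problem by two Monge-Amp\`ere equations. A geodesic segment of length $T$ in the perturbed polarization $L-\eps K_M$ drives a parabolic flow $\psi_t$ on $L$. Along the flow, the curvature of $(dd^c\psi_t,\dot\psi_t)$ is bounded below by a ratio of volume forms, and we prescribe this ratio at time $T$ by a fixed point argument. As $T\to\infty$, the segments produce test configurations whose Einstein-Hilbert functional almost equals the lower bound obtained.

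\paragraph{Relation to other works.}
A minimax formula of the same shape was conjectured by Inoue \cite{In} for Perelman's entropy. For Fano manifolds such a formula is due to Dervan and Sz\'ekelyhidi \cite{DS}. For the Calabi functional see Xia \cite{Xia} and Hisamoto \cite{Hi}, and for K\"ahler metrics of positive scalar curvature see Sha \cite{Sha}.

The idea of treating scalar curvature as a difference quotient along Aubin-Yau equations, and the corresponding log discrepancy models, come from Darvas and Zhang \cite{DZ1,DZ2}. Our flow is a weighted parabolic version of their equation. It preserves subgeodesics for the same reason as in the works of Schumacher \cite{Sch} and Berman \cite{Be}. The approximation of rays follows Berman, Boucksom and Jonsson \cite{BBJ}. For the K-energy, the passage from models to ample test configurations is Trusiani's theorem \cite{Tr}. We do not use it, as the models needed here are adjoint and \cite{BCHM} applies to them.

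\subsection*{Plan of the paper}
Section \ref{s:prelim} expresses $\EH_s$ through Duistermaat-Heckman measures. Section \ref{s:adjoint} compares test configurations for $L$ and for $L-\eps K_M$, and gives a new proof of the upper bound, for the whole range of $s$. The flow and the fixed point problem are the subject of Section \ref{s:flow}. Theorem \ref{thm:main} and Corollary \ref{cor:Kss} are proved in Section \ref{s:proof}, and Theorem \ref{thm:counter} in Section \ref{s:counter}.

\section{The Einstein-Hilbert functional of a test configuration}\label{s:prelim}

Metrics on $\Q$-line bundles are written additively, $dd^c=\frac i{2\pi}\partial\bar\partial$, and $\MA(u)=(dd^cu)^n$. A metric $u$ on $K=K_M$ defines a volume form $e^u$. For $\omega=dd^c\psi$ we put $\Delta f=\psi^{i\bar j}f_{i\bar j}$ and $|\partial f|^2=\psi^{i\bar j}f_if_{\bar j}$. Until Section \ref{s:counter}, all metrics and test configurations are $\bT$-invariant. However, $\Y(\omega)$ always denotes the infimum over all $f$. We refer to \cite{GZ} for pluripotential theory, including the theorems of Aubin, Yau and Ko\l odziej.

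\subsection{Brief recap on curvature and geodesics}

With our normalisation, the Tanaka-Webster scalar curvature is \cite[\S2.2]{LLS1}
\begin{equation}\label{eq:TW}
\Scal(\omega,f)=fS(\omega)+2(n+1)\Delta f-(n+1)(n+2)f^{-1}|\partial f|^2.
\end{equation}
For any positive function $w$, an integration by parts gives
\begin{equation}\label{eq:conf}
\bS(\omega,fw^{-2/n})=\int_Mf^{-n}\Big(f^{-1}\Scal(\omega,f)\,w^2+\tfrac{4(n+1)}n|\partial w|^2\Big)\omega^n.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq:Ylower}
\Y(\omega)\ge-\Big(\int_M\Scal(\omega,f)_-^{n+1}f^{-n-1}\omega^n\Big)^{1/(n+1)}.
\end{equation}

A path $\psi_t$ of metrics is a \emph{subgeodesic} if it is plurisubharmonic (psh) in $(z,\zeta)$, where $z\in M$ and $t=\zeta+\bar\zeta$. For a smooth path of K\"ahler metrics, let $\xi=\partial_\zeta-\psi^{i\bar j}\dot\psi_{\bar j}\partial_i$ be the horizontal lift of $\partial_\zeta$, and let $c=\ddot\psi-|\partial\dot\psi|^2=\partial\bar\partial\psi(\xi,\bar\xi)$. The path is a subgeodesic if and only if $c\ge0$. We will use the standard identities (see \cite{Sch,Be})
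\begin{equation}\label{eq:Sch}
\partial\bar\partial\log\MA(\psi)(\xi,\bar\xi)=\Delta c+|\bar\partial_M\xi|^2,\qquad
\xi\dot\psi=c,\qquad \partial\bar\partial\dot\psi(\xi,\bar\xi)=\dot c.
\end{equation}

Let $u,v$ be continuous psh metrics on an ample $\Q$-line bundle $A$. The \emph{geodesic} $(u_t)_{0\le t\le T}$ from $u$ to $v$ is the largest subgeodesic with these boundary values. It is convex in $t$ and $1$-Lipschitz in $v$ for the uniform norm. Its velocities lie between the extrema of $(v-u)/T$. If $u$ and $v$ are smooth and K\"ahler, it is a $C^1$-limit of smooth subgeodesics with the same endpoints \cite{Ch}.

Let $I$ be the Monge-Amp\`ere energy, with $dI=\MA$, and let $P(u,v)$ be the largest psh metric below $u$ and $v$. For bounded psh metrics we put
\[
e(u,v)=I(u)-I(P(u,v)).
\]

\begin{lemma}\label{lem:e}
\begin{enumerate}[(i)]
\item The function $e$ is non-negative, satisfies the triangle inequality, vanishes if $u\le v$, and is Lipschitz for the uniform norm. It is convex in $v$, and lower semicontinuous in $v$ for the $L^1$ topology.
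\item If $u,v$ are smooth and K\"ahler and $\lambda\in\R$, then along the geodesic
\begin{equation}\label{eq:law}
e(u+\lambda t,u_t)=t\int_M(\lambda-\dot u_T)_+\MA(v)=t\int_M(\lambda-\dot u_0)_+\MA(u).
\end{equation}
\item For a smooth subgeodesic and $s<t$,
\[
\int_M(\lambda-\dot\psi_t)_+\MA(\psi_t)\le\frac{e(\psi_s+\lambda(t-s),\psi_t)}{t-s}\le\int_M(\lambda-\dot\psi_s)_+\MA(\psi_s).
\]
\item For continuous $u,v$ we have $\int(u-v)_+\MA(u)\le e(u,v)\le\int(u-v)_+\MA(v)$. If $\MA(v)\le Ce^{(v-\phi)/\eps}$ for a metric $\phi$ on $A-\eps K$, with $\eps>0$, then
\begin{equation}\label{eq:Jensen}
e(u,v)\le\eps A^n\log\Big(1+\frac C{A^n}\int_Me^{(u-\phi)/\eps}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Darvas \cite{Da} proved that $d_1(u,v)=I(u)+I(v)-2I(P(u,v))$ is a distance and that geodesics have constant speed for it. For smooth K\"ahler endpoints this speed is $\int|\dot u_0|\MA(u)=\int|\dot u_T|\MA(v)$. Now $2e(u,v)=d_1(u,v)+I(u)-I(v)$, and $I$ is affine along geodesics. This gives the triangle inequality and, applied to $u_t-\lambda t$, part (ii). The rest of (i) holds because $P$ is concave and $I$ is increasing, concave and upper semicontinuous.

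A subgeodesic lies below the geodesic with the same endpoints, so (ii) implies (iii). The first claim of (iv) follows from (ii) with $T=1$ and from $\dot u_0\le v-u\le\dot u_1$. In both cases one first approximates by smooth K\"ahler metrics. Finally, \eqref{eq:Jensen} follows from the upper bound in (iv) and Jensen's inequality.
\end{proof}

The next lemma is closely related to the results of \cite{DNL}.

\begin{lemma}\label{lem:g}
Fix a smooth K\"ahler metric $u$ and $T,C>0$. Consider the continuous psh metrics $v$ with $C^{-1}\MA(u)\le\MA(v)\le C\MA(u)$, and let $g_v=\dot u_T$ be the terminal velocity of the geodesic from $u$ to $v$. Then $v\mapsto g_v$ is continuous from the uniform topology to $L^1$, and the first equality in \eqref{eq:law} holds for all such $v$.
\end{lemma}

\begin{proof}
The quotients $q_t=(v-u_t)/(T-t)$ are uniformly bounded and increase to $g_v$. Since $I$ is concave, and affine along $u_t$,
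\[
\int q_t\MA(v)\le\frac{I(v)-I(u)}T\le\int q_t\MA(u_t).
\]
The K-energy is convex along $u_t$ \cite{BB,BDL}, so the measures $\MA(u_t)$ have bounded entropy. Their densities are thus uniformly integrable, and converge weakly in $L^1$ to that of $\MA(v)$ as $t\to T$. By Egorov's theorem, $\int g_v\MA(v)=(I(v)-I(u))/T$.

Let $v_j\to v$ uniformly. Convexity in $t$ gives $\liminf g_{v_j}\ge g_v$ pointwise. The densities of $\MA(v_j)$ converge weak-$*$ in $L^\infty$, so the last identity gives $\int(g_{v_j}-g_v)\MA(v_j)\to0$. Hence $g_{v_j}\to g_v$ in $L^1$. For the final claim, smooth the density of $\MA(v)$ and use Ko\l odziej's stability theorem.
\end{proof}

For a measure $\sigma$ with compact support in $(0,\infty)$, write $\widehat\sigma(\lambda)=\int(\lambda-x)_+d\sigma(x)$ and
\begin{equation}\label{eq:cake}
\bG_p(\sigma)=\int x^{-p}d\sigma=p(p+1)\int_0^\infty\widehat\sigma(\lambda)\lambda^{-p-2}d\lambda,\qquad \bG=\bG_n,\quad\bV=\bG_{n+1}.
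\end{equation}

\subsection{Positive pairs and their Duistermaat-Heckman measures}

A \emph{model} is a smooth projective variety $\tM$ with a $\C^*\times\bT$-equivariant morphism to $M\times\pr^1$, which is an isomorphism away from the central fibre, and such that $\tM_0=\sum E$ is reduced with simple normal crossings. By equivariant semistable reduction (see \cite{LX}), finitely many test configurations are dominated by one model after a base change $\tau\mapsto\tau^d$ of $\pr^1$.

For a $\Q$-line bundle $A$ on $M$ and a $\Q$-divisor $D=\sum d_EE$, we denote by $(A,D)$ the sum of $D$ and the pull-back of $A$. In particular
\[
K_{\tM/\pr^1}=(K,Z),\qquad Z=\sum a_EE\ge0.
\]
A smooth circle-invariant metric on $(A,D)$ gives a path $\psi_t$ of metrics on $A$, with $t=-\log|\tau|^2$. Its velocity $f=\dot\psi$ extends smoothly across $\tM_0$. The function $(\psi_t-\psi_0)/t$ is bounded, and tends to $d_E$ at the general points of $E$.

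We call $(A,D)$ a \emph{positive pair} if $A$ is ample, $(A,D)$ is relatively semiample and all $d_E>0$. We then choose a metric with curvature $\Omega\ge0$ over the unit disc, so that $(\psi_t)_{t\ge0}$ is a subgeodesic ray. Convexity in $t$ gives
\begin{equation}\label{eq:fd}
f\ge d_E\quad\text{on }E.
\end{equation}
The Duistermaat-Heckman measure is $\DHm=f_*(\Omega^n|_{\tM_0})=\lim_{t\to\infty}(\dot\psi_t)_*\MA(\psi_t)$. It is also the limit distribution of the weights of the test configuration, and $(n+1)\int x\,d\DHm=(A,D)^{n+1}$; see \cite{BHJ1}. Letting $t\to\infty$ and then $s\to\infty$ in Lemma \ref{lem:e}(iii), we get
\begin{equation}\label{eq:DH}
\widehat{\DHm}(\lambda)=\lim_{t\to\infty}t^{-1}e(\psi_0+\lambda t,\psi_t).
\end{equation}
Here $\psi_0$ may be replaced by any bounded psh metric. We write $\bG_p(A,D)=\bG_p(\DHm)$. For any $(A',D')$, with a smooth metric of curvature $\Omega'$ and velocity $f'$, the first variation of $\bG$ is
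\[
d\bG_{(A,D)}(A',D')=n\int_{\tM_0}\big(f^{-n}\Omega'\wedge\Omega^{n-1}-f^{-n-1}f'\,\Omega^n\big).
\]

\begin{lemma}\label{lem:G}
The following hold for positive pairs.
\begin{enumerate}[(i)]
\item $\bG_p(A,D)$ is convex and non-increasing in $D$, and $\bG_p(rA,rD)=r^{n-p}\bG_p(A,D)$.
\item If $A'-A$ and $rA-A'$ are ample, then $\bG_p(A',D)\le r^n\bG_p(A,D)$.
\item $d\bG_{(A,D)}(0,D')=-n\sum d'_E\int_Ef^{-n-1}\Omega^n$. In particular, $d\bG_{(A,D)}(A',D')$ does not depend on the metric on $(A',D')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:cake}, \eqref{eq:DH} and Lemma \ref{lem:e}(i). Adding a K\"ahler metric pulled back from $M$ increases $\Omega$ and preserves $f$, so $\bG_p(A',D)\le\bG_p(rA,D)=r^{n-p}\bG_p(A,D/r)$. A ray for $(A,D/r)$ is $(1-1/r)\psi_0+\psi_t/r\ge\psi_{t/r}$. Hence $\bG_p(A,D/r)\le r^p\bG_p(A,D)$, which proves (ii).

For (iii), let $u_t$ be the path of functions given by a metric on $(0,D')$. Put $\chi(x)=x^{-n}$ and $\omega_t=dd^c\psi_t$. Integrating by parts,
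\[
\frac d{dt}\int_M\chi'(f)u\,\omega_t^n=\int_M\big(\chi'(f)\dot u\,\omega_t^n+n\chi(f)dd^cu\wedge\omega_t^{n-1}\big)+\int_M\chi''(f)u\,\kappa_t,
\]
where $\kappa_t=\dot f\omega_t^n-n\,df\wedge d^cf\wedge\omega_t^{n-1}\ge0$. The mass of $\kappa_t$ is $\frac d{dt}\int f\omega_t^n$, which is integrable on $[0,\infty)$, and $u=O(1+t)$. We conclude by averaging over $[0,t]$ and letting $t\to\infty$.
\end{proof}

We define $\bS(L,D)=-d\bG_{(L,D)}(K,Z)$. If $(L,D)$ is relatively ample, this is the derivative of $\bG(L-\eps K,D-\eps Z)$ at $\eps=0$.

\begin{lemma}\label{lem:EH}
The number $\Ya^\bT(M,L)$ is the infimum of $\bS(L,D)/\bV(L,D)^{n/(n+1)}$ over all positive pairs, and also over the relatively ample ones.
\end{lemma}

\begin{proof}
Let $(L,D)$ be relatively ample, with $\Omega>0$. Clearly $\bV(\omega_t,\dot\psi_t)\to\bV(L,D)$. The number $\bS(\omega_t,\dot\psi_t)$ is the integral defining $d\bG(-K,-Z)$, taken on the fibre at time $t$ with the metric $-\log\omega_t^n$. This metric differs from a smooth one by $u=-\log|d\tau|^2_\Omega$, which contributes $\int\chi'(f)(\xi u)\,\omega_t^n$. Locally $\tau=z_1\cdots z_k$. With $r^2=\sum_{i\le k}|z_i|^{-2}$ we have $|d\tau|\simeq|\tau|r$ and $|\nabla d\tau|\lesssim|\tau|r^2$. Thus $|\xi u|\lesssim|\tau||\nabla d\tau|/|d\tau|^2$ is bounded, and it tends to zero at the smooth points of $\tM_0$. Therefore $\bS(\omega_t,\dot\psi_t)\to\bS(L,D)$.

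As $\EH$ is invariant under scaling of $f$, it follows that $\EH_s(\tM,\tL)$ is the stated quotient for the pair $\tL+s^{-1}\tM_0$. This pair is positive exactly when $1+s\dot\psi>0$ on $\tM_0$. Finally, a positive pair is a limit of its convex combinations with a relatively ample one.
\end{proof}

A path $\psi_t$ is an \emph{algebraic ray} if, for some integer $d\ge1$, $\psi_{dt}$ is the ray of a positive pair. We define $\DHm(\psi)$, $\bG(\psi)$ and $\bV(\psi)$ by \eqref{eq:DH}. For example, let $s_j\in H^0(M,kA)$ be $\bT$-eigensections with no common zero, and let $\lambda_j\in\Q_{>0}$. Then $\frac1k\log\sum e^{\lambda_jt}|s_j|^2$ is an algebraic ray, as one sees by resolving the fractional ideal $(\tau^{-d\lambda_j}s_j)$.

\section{Adjoint test configurations}\label{s:adjoint}

Fix an integer $m\ge4$ such that $H=mL-K$ and $mL+K$ are ample. From now on $\beta\ge2m$ is a large integer, $\eps=1/\beta$, and
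\[
L_\eps=L-\eps K=(1-m\eps)L+\eps H.
\]

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\Y^\bT(M,L)\le\Ya^\bT(M,L)$. In particular, $\Ya^\bT(M,L)$ is finite.
\end{proposition}

\begin{proof}
Fix $\omega=dd^c\psi_0$ and a relatively ample positive pair $(L,D)$. For small $\eps$, the pair $(L_\eps,D-\eps Z)$ is positive and relatively ample, and $\phi_0=\psi_0-\eps\log\omega^n$ is K\"ahler. Let $\psi'_t,\phi'_t$ be rays of K\"ahler metrics for the two pairs. Since $\beta(\psi'-\phi')$ is a smooth metric on $K_{\tM/\pr^1}$, we have $\MA(\psi'_t)\le C_\eps e^{\beta(\psi'_t-\phi'_t)}$.

For large $T$, let $(\phi_t)_{0\le t\le T}$ be a smooth subgeodesic from $\phi_0$ to $\phi'_T$ whose velocity is within $1/T$ of that of the geodesic. This velocity lies in a compact interval $J\subset(0,\infty)$ independent of $\eps$ and $T$. Solve $\MA(\psi_t)=e^{\beta(\psi_t-\phi_t)}$; at $t=0$ the solution is the given $\psi_0$. Then $\Delta\dot\psi=\beta(\dot\psi-\dot\phi)$, and \eqref{eq:Sch} gives $\Delta c\le\beta c$. By the maximum principle, $\dot\psi$ takes values in $J$ and $\psi_t$ is a subgeodesic.

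Put $f=\dot\psi_0$ and $g=\dot\phi_0=f-\eps\Delta f$. By \eqref{eq:law} and \eqref{eq:DH},
\[
\int g^{-p}\MA(\phi_0)\longrightarrow\bG_p(L_\eps,D-\eps Z)\qquad(T\to\infty).
\]
By \eqref{eq:Jensen}, $e(\psi_T,\psi'_T)$ is bounded as $T\to\infty$. Lemma \ref{lem:e}(iii), the triangle inequality and \eqref{eq:DH} then give $\int f^{-n}\omega^n\ge\bG(L,D)-o(1)$. Hence, for $T$ large depending on $\eps$,
\[
\beta\Big(\int g^{-n}(\omega+\eps\Ric(\omega))^n-\int f^{-n}\omega^n\Big)\le\bS(L,D)+C\eps,
\]
with $C$ independent of $\eps$. Uniform convexity on $J$ gives $g^{-n}\ge f^{-n}+n\eps f^{-n-1}\Delta f+C^{-1}(f-g)^2$. So the left hand side is at least
\[
\bS(\omega,f)+\int\big(C^{-1}\beta(f-g)^2-C|f-g|\big)\omega^n-C\eps.
\]
Moreover $\bS(\omega,f)\ge\Y^\bT(\omega)\bV(\omega,f)^{n/(n+1)}$, and $|\bV(\omega,f)-\bV(L,D)|\le C\eps+C\int|f-g|\omega^n$. The quadratic term absorbs the linear ones up to $O(\eps)$. We obtain $\Y^\bT(\omega)\bV(L,D)^{n/(n+1)}\le\bS(L,D)+C\eps$, and let $\eps\to0$.
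\end{proof}

\subsection{From $L_\eps$ to $L$}

\begin{lemma}\label{lem:MMP}
Let $(L_\eps,D')$ be a positive pair. After a base change and a pull-back to a higher model, there is a positive pair $(L,D)$ such that
\[
(1+m\eps)^{-1}D'\le D\le D'+\eps Z,
\]
and $d_E=d'_E+\eps a_E$ for every component with $(L,D)^n\cdot E>0$.
\end{lemma}

\begin{proof}
Over $\pr^1$, the class $\beta(L_\eps,D')$ is semiample and big. It is therefore equivalent to a big boundary $\Gamma$ with $(\tM,\Gamma)$ klt, and $K_{\tM/\pr^1}+\Gamma$ is equivalent to $\beta(L,D'+\eps Z)$. By \cite{BCHM}, the $(K_\tM+\Gamma)$-minimal model program with scaling over $\pr^1$ ends with a birational contraction $\tM\dashrightarrow\tM^{\min}$, on which this class becomes relatively semiample. The program is equivariant because the group is connected. It only modifies the central fibre because $L$ is ample.

Let $(L,D)$ be the pull-back of the semiample class to a common resolution. Then $D'+\eps Z-D$ is effective and exceptional over $\tM^{\min}$. Now pass to a model dominating a base change of this resolution. The base change of $\tM$ has canonical singularities, so the new $Z$ exceeds the pull-back of the old one by an effective divisor contracted in $\tM$, hence also in $\tM^{\min}$. Thus $D'+\eps Z-D$ remains effective and contracted in $\tM^{\min}$. This gives the upper bound and the last claim.

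The class $(L,D'/(1+m\eps))$ is relatively semiample, since $(1+m\eps)L-L_\eps$ is ample. So $D'/(1+m\eps)-D$ is nef over $\tM^{\min}$, and it is non-positive along the components that are not contracted. By the negativity lemma it is non-positive.
\end{proof}

\begin{proposition}\label{prop:alg}
There is a constant $C$, depending only on $(M,L)$, with the following property. For every algebraic ray $\phi$ on $L_\eps$ there is an algebraic ray $\psi$ on $L$ such that $\int_Me^{\beta(\psi_t-\phi_t)}=O(t^n)$ as $t\to\infty$, $\bV(\psi)\le(1+C\eps)\bV(\phi)$, and
\begin{equation}\label{eq:alg}
\frac{\eps}{1-m\eps}\,\Ya^\bT\,\bV(\psi)^{\frac n{n+1}}\le\bG(\phi)-\bG(\psi)+C\eps^2\bG(\psi).
\end{equation}
\end{proposition}

\begin{proof}
The statement is invariant under rescaling of $t$. We may thus assume that $\phi$ is a ray for $(L_\eps,D')$, and take for $\psi$ a ray for the pair $(L,D)$ of Lemma \ref{lem:MMP}.

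As $D\le D'+\eps Z$, the metric $\beta(\psi-\phi)$ is bounded above by a smooth metric on $K_{\tM/\pr^1}$. The fibre volumes of such a metric are $O(t^n)$, because $\tM_0$ is reduced with simple normal crossings \cite[Lemma 3.11]{BHJ2}. Next, Lemma \ref{lem:G} gives
\[
\bV(L,D)\le(1+m\eps)\bV\big((1+m\eps)L,D'\big)\le\frac{(1+m\eps)^{n+1}}{(1-m\eps)^n}\bV(L_\eps,D').
\]

Put $\delta=\eps/(1-m\eps)$ and $D''=(1+m\delta)D'$. By homogeneity $\bG(\phi)=\bG(L+\delta H,D'')$. Let $\Omega,f$ be the curvature and velocity of $\psi$, and let $\omega_H\in c_1(H)$ be a K\"ahler form. Convexity in the divisor and Lemma \ref{lem:G}(iii) give
\begin{equation}\label{eq:tangent}
\bG(\phi)\ge\int_{\tM_0}f^{-n}(\Omega+\delta\omega_H)^n-n\sum_E(d''_E-d_E)\int_Ef^{-n-1}(\Omega+\delta\omega_H)^n.
\end{equation}
By Lemma \ref{lem:MMP} and \eqref{eq:fd}, $d''_E-d_E\le C\delta\,d_E\le C\delta f$ on $E$. In the last sum, the terms containing $\omega_H$ therefore add up to at most $C\delta^2\bG(L+H,D)$. By Lemma \ref{lem:G}(ii) this is at most $C\delta^2\bG(\psi)$. The remaining terms involve only components on which $\Omega^n\not\equiv0$, and there $d''_E-d_E=\delta(md_E-a_E)$. So \eqref{eq:tangent} yields
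\[
\bG(\phi)\ge\bG(\psi)+\delta\,d\bG_{(L,D)}(H,mD-Z)-C\delta^2\bG(\psi).
\]
Now $(H,mD-Z)=m(L,D)-(K,Z)$ and $d\bG_{(L,D)}(L,D)=0$. The middle term is thus $\delta\,\bS(L,D)$, and Lemma \ref{lem:EH} gives \eqref{eq:alg}.
\end{proof}

\subsection{The K-semistable case}

\begin{proposition}\label{prop:Kss}
If $(M,L)$ is K-semistable, then $\bS(L,D)\ge\bar S\,\bG(L,D)$ for every relatively ample positive pair.
\end{proposition}

\begin{proof}
For small $\eps\ge0$, let $\sigma_\eps$ be the Duistermaat-Heckman measure of the ample test configuration $(L_\eps,D-\eps Z)$. Fix $\eps>0$ and $\lambda\in\Q_{>0}$. This test configuration corresponds to a finitely generated Rees algebra $\bigoplus_{k,j}F^jH^0(M,kL_\eps)$, with $k$ sufficiently divisible \cite[\S2]{BHJ1}. The subalgebra cut out by the rational half-plane $j\le k\lambda$ is finitely generated too. It defines a positive pair $\mathscr B=(L_\eps,D')$ with $D'\le D-\eps Z$ and $D'\le\lambda\tM_0$. The Duistermaat-Heckman measure of $\mathscr B$ is the image of $\sigma_\eps$ under $\min(\cdot,\lambda)$. Here and below we suppress pull-backs and base changes, which multiply all weights by the same integer.

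Let $\mathscr A=(L,D_1)$ be obtained from $\mathscr B$ by Lemma \ref{lem:MMP}. We have $D_1\le D$ along the components of the original model, and $D_1\le\lambda\tM_0$ along the strict transform of $M\times\{0\}$, where $a_E=0$. By the negativity lemma both inequalities hold everywhere. Hence \eqref{eq:DH} gives $\mathscr A^{n+1}\le(n+1)\int\min(x,\lambda)d\sigma_0$.

K-semistability gives $K_{\tM/\pr^1}\cdot\mathscr A^n+\frac{\bar S}{n+1}\mathscr A^{n+1}\ge0$. By the last claim of Lemma \ref{lem:MMP},
\[
\mathscr B\cdot\mathscr A^n=\mathscr A^{n+1}-\eps K_{\tM/\pr^1}\cdot\mathscr A^n\le\Big(1+\frac{\eps\bar S}{n+1}\Big)\mathscr A^{n+1}.
\]
Positive pairs are nef, so the Khovanskii-Teissier inequality $\mathscr B^{n+1}(\mathscr A^{n+1})^n\le(\mathscr B\cdot\mathscr A^n)^{n+1}$ applies. It yields
\[
\int\min(x,\lambda)d\sigma_\eps\le\Big(1+\frac{\eps\bar S}{n+1}\Big)^{n+1}\int\min(x,\lambda)d\sigma_0.
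\]
The mass of $\sigma_\eps$ is $(1+\eps\bar S)L^n+O(\eps^2)$. Therefore $\widehat\sigma_\eps(\lambda)\ge(1+\eps\bar S)\widehat\sigma_0(\lambda)-C\eps^2\lambda$ for all $\lambda>0$. The supports of the $\sigma_\eps$ stay away from $0$, so \eqref{eq:cake} gives $\bG(\sigma_\eps)\ge(1+\eps\bar S)\bG(\sigma_0)-O(\eps^2)$. The claim follows as $\eps\to0$.
\end{proof}

\section{A flow of CR-contact structures}\label{s:flow}

Fix a K\"ahler metric $\psi_0$ on $L$, with curvature $\omega_0$. Put $a=\eps/2$, and define a metric $\phi_0$ on $L_\eps$ by
\[
\omega_0^n=a^{n+2}e^{\beta(\psi_0-\phi_0)}.
\]
Its curvature is $\omega_0+\eps\Ric(\omega_0)$, which we may assume positive. Fix also $B\ge2$ and $T>0$.

\subsection{The flow driven by a subgeodesic}

A smooth subgeodesic $(\phi^*_t)_{0\le t\le T}$ on $L_\eps$ is \emph{admissible} if $a\le\dot\phi^*\le2B$, and $\phi^*_t=\phi_0+b+at$ near $t=0$ for some constant $b$.

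\begin{proposition}\label{prop:flow}
For admissible $\phi^*$, the equation
\begin{equation}\label{eq:flow}
\MA(\psi^*_t)=(\dot\psi^*_t)^{n+2}e^{\beta(\psi^*_t-\phi^*_t)},\qquad\psi^*_0=\psi_0+b,
\end{equation}
has a smooth K\"ahler solution on $[0,T]$ with $a\le\dot\psi^*\le\max\dot\phi^*$. This solution is a subgeodesic, and $\phi^*\mapsto\psi^*$ is $1$-Lipschitz for the uniform norm. With $\omega=dd^c\psi^*_t$ and $f=\dot\psi^*_t$, we have
\begin{equation}\label{eq:key}
\Scal(\omega,f)\ge n\beta\Big[\Big(\frac{\MA(\phi^*_t)}{f^{-n}\omega^n}\Big)^{1/n}-\dot\phi^*_t\Big].
\end{equation}
\end{proposition}

\begin{proof}
Near $t=0$ the solution is $\psi_0+b+at$. The equation is parabolic, so existence reduces to a priori estimates, whose constants may depend on $\phi^*$. Let $g=\dot\phi^*$ and $\square=\Delta-(n+2)f^{-1}\partial_t$. Differentiating \eqref{eq:flow} in time and in space gives
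\begin{equation}\label{eq:two}
\square f=\beta(f-g),\qquad\Ric(\omega)=\beta(dd^c\phi^*_t-\omega)-(n+2)dd^c\log f.
\end{equation}
The maximum principle gives the bounds on $f$. They imply two-sided bounds on $\psi^*$ and on $\log(\omega^n/\omega_0^n)$. The Aubin-Yau inequality and \eqref{eq:two} give
\[
\square\log\tr_{\omega_0}\omega\ge-(n+2)f^{-2}|\partial f|^2-C\tr_\omega\omega_0.
\]
Also $\square f^2=2|\partial f|^2+2\beta f(f-g)$ and $\square(\psi^*-\psi_0)=-2-\tr_\omega\omega_0$. For large $N$ we get
\[
\square\big(\log\tr_{\omega_0}\omega+Nf^2-N(\psi^*-\psi_0)\big)\ge\tr_\omega\omega_0-C,
\]
so $\omega$ is uniformly equivalent to $\omega_0$ (compare \cite{PZ}). Then $f$ is H\"older continuous by the Krylov-Safonov estimate. At each time $\MA(\psi^*_t)$ has H\"older density, so $\psi^*_t$ is bounded in $C^{2,\alpha}$ \cite{TWWY}. By interpolation $\omega$ is also H\"older in $t$, and Schauder theory bounds all derivatives.

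Take the logarithm of \eqref{eq:flow} and evaluate its complex Hessian on $(\xi,\bar\xi)$. Since $\phi^*$ is a subgeodesic, \eqref{eq:Sch} gives
\[
\Delta c\le(n+2)\big(\dot c/f-c^2/f^2\big)+\beta c.
\]
Thus $\square c\le\beta c$. As $c=0$ near $t=0$, we conclude that $c\ge0$.

Consider two solutions $\psi^1,\psi^2$. At a maximum point of $\psi^1-\psi^2$ with $t>0$ we have $\MA(\psi^1)\le\MA(\psi^2)$ and $\dot\psi^1\ge\dot\psi^2$. Hence $\psi^1-\psi^2\le\phi^1-\phi^2$ there. The same inequality holds at $t=0$, which proves the Lipschitz property.

Finally, insert the second identity of \eqref{eq:two} into \eqref{eq:TW}. Then use the first one, with $\dot f=c+|\partial f|^2$:
\begin{align*}
\Scal(\omega,f)&=\beta f(\tr_\omega dd^c\phi^*_t-n)+n\big(\Delta f-(n+2)f^{-1}|\partial f|^2\big)\\
&=\beta\big(f\tr_\omega dd^c\phi^*_t-ng\big)+n(n+2)c/f.
\end{align*}
The inequality of arithmetic and geometric means gives \eqref{eq:key}.
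\end{proof}

Let $\mathcal P$ be the set of continuous psh metrics $u$ on $L_\eps$ with $\eps T\le u-\phi_0\le BT$. For $u\in\mathcal P$, let $u_t$ be the geodesic from $\phi_0$ to $u$. It is a uniform limit of admissible paths $\phi^j$, obtained as follows. Take smooth K\"ahler metrics $u^j\to u$ uniformly. Approximate the geodesic from $\phi_0$ to $u^j$ within $1/j$ in $C^1$ by a smooth subgeodesic with the same endpoints. Then take the regularised maximum with $\phi_0+1/j+at$. For large $j$,
\begin{equation}\label{eq:approx}
\phi^j_T=u^j,\qquad\dot\phi^j_T\le g_{u^j}+1/j,\qquad a\le\dot\phi^j\le B+o(1).
\end{equation}
The solutions $\psi^j$ of \eqref{eq:flow} converge uniformly to a path $\psi_t$ which is convex in $t$ and depends only on $u$. Let $f_u\in[a,B]$ be its left derivative at $T$, and put
\[
\nu(u)=f_u^2\,e^{\beta(\psi_T-u)}.
\]

\begin{lemma}\label{lem:nu}
For any admissible paths converging uniformly to $u_t$, we have $\dot\psi^j_T\to f_u$ and $(\dot\psi^j_T)^{-n}\MA(\psi^j_T)\to\nu(u)$ in $L^1$. The map $\nu:\mathcal P\to L^1$ is continuous, and there is $\Lambda\ge1$ such that $\Lambda^{-1}\le\nu(u)/\MA(\phi_0)\le\Lambda$ for all $u\in\mathcal P$.
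\end{lemma}

\begin{proof}
By convexity, $\dot\psi^j\to\dot\psi$ almost everywhere on $M\times[0,T]$. So $\int_M\dot\psi_t^{n+2}e^{\beta(\psi_t-u_t)}=L^n$ for almost every $t$. Left derivatives are left continuous, so this also holds at $T$. Convexity gives $\liminf\dot\psi^j_T\ge f_u$ as well. Since the corresponding integrals are all equal to $L^n$, the convergence holds in $L^1$. Continuity follows by a diagonal argument, and the bounds follow from $a\le\dot\psi\le B$.
\end{proof}

\subsection{Prescribing the curvature at the endpoint}

Let $\mu\in[0,1]$. Choose an increasing homeomorphism $h:(\eps,B)\to(0,\infty)$ such that
\begin{equation}\label{eq:h}
h(x)\ge(1+\eps\mu)(x-\eps),\qquad\text{with equality for }x\le(1-\eps)B.
\end{equation}

\begin{proposition}\label{prop:fixed}
There is $u\in\mathcal P$ such that $g_u$ takes values in a compact subset of $(\eps,B)$ and
\begin{equation}\label{eq:BVP}
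\MA(u)=h(g_u)^n\,\nu(u).
\end{equation}
\end{proposition}

\begin{proof}
Define $\eps'<B'$ by $h(\eps')^n=1/(2\Lambda)$ and $h(B')^n=2\Lambda$. Let $\tilde h$ be the continuous function on $\R$ equal to $h$ on $[\eps',B']$ and locally constant elsewhere. Let $[x]$ be the point of $[\eps T,BT]$ closest to $x$. The formula
\[
\pi(u)=\max\big\{u-(\sup(u-\phi_0)-BT)_+,\ \phi_0+\eps T\big\}
\]
defines a continuous retraction of the continuous psh metrics onto $\mathcal P$.

Let $C_0=2\Lambda^2e^{BT}$, and let $\mathcal D\subset L^1$ be the closed convex set of invariant measures $\vartheta$ with $C_0^{-1}\le\vartheta/\MA(\phi_0)\le C_0$. For $\vartheta\in\mathcal D$, the equation $\MA(u)=e^{u-\phi_0}\vartheta$ has a unique continuous solution, and $|u-\phi_0|\le\log C_0$. By Ko\l odziej's estimates these solutions form a relatively compact set for the uniform norm, and depend continuously on $\vartheta$. By Lemmas \ref{lem:g} and \ref{lem:nu},
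\[
\vartheta\longmapsto e^{-[u-\phi_0]}\,\tilde h(g_u)^n\,\nu(\pi(u))
\]
is a continuous map from $\mathcal D$ to itself with relatively compact image. Schauder's theorem gives a fixed point. Writing $x=u-\phi_0$ and $g=g_u\ge x/T$, we have
\[
\MA(u)=e^{x-[x]}\,\tilde h(g)^n\,\nu(\pi(u)).
\]

On $\{x>B'T\}$ this gives $\MA(u)\ge2\MA(\phi_0)$. On the other hand, by Lemma \ref{lem:e}(iv), $\int(x-B'T)_+\MA(u)\le\int(x-B'T)_+\MA(\phi_0)$. So $x\le B'T$ everywhere.

On $\{g<\eps'\}$ we have $\MA(u)\le\frac12\MA(\phi_0)$. By Lemmas \ref{lem:e}(iv) and \ref{lem:g},
\[
\int(\eps'T-x)_+\MA(\phi_0)\le e(\phi_0+\eps'T,u)=T\int(\eps'-g)_+\MA(u)\le\frac12\int(\eps'T-x)_+\MA(\phi_0).
\]
So $x\ge\eps'T$ everywhere. Hence $\eps'\le g\le B'$, and none of the truncations is active.
\end{proof}

For this solution write $g=g_u$, $f=f_u$ and $\nu=\nu(u)$, and introduce the measures
\[
\sigma_T=g_*\MA(u)\ \text{ on }[\eps,B],\qquad\rho_T=f_*(f^n\nu)\ \text{ on }[a,B].
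\]
By \eqref{eq:h}, $(1+\eps\mu)^nh(x)^{-n}\ge x^{-n}+n\eps x^{-n-1}-(2/B)^n$. We integrate this against $\sigma_T$. Since $\int h(g)^{-n}\MA(u)=\int\nu=\bG(\rho_T)$, we obtain
\begin{equation}\label{eq:mass}
\bG(\sigma_T)+n\eps\bV(\sigma_T)\le(1+\eps\mu)^n\bG(\rho_T)+(2/B)^nL_\eps^n.
\end{equation}

We also fix a smoothing. Approximate the fixed point in $L^1$ by smooth $\vartheta^j\in\mathcal D$, and let $u^j$ be the corresponding smooth K\"ahler metrics. Take $\phi^j,\psi^j$ as in \eqref{eq:approx}, and set
\[
\omega_j=dd^c\psi^j_T,\quad f_j=\dot\psi^j_T,\quad g_j=g_{u^j},\quad\nu_j=f_j^{-n}\omega_j^n,\quad y_j=(\MA(u^j)/\nu_j)^{1/n}.
\]
The functions $f_j,g_j,y_j$ and $\log(\omega_j^n/\omega_0^n)$ are bounded uniformly in $j$. By Lemmas \ref{lem:g} and \ref{lem:nu}, $f_j\to f$, $g_j\to g$ and $y_j\to h(g)$ in $L^p$ for every $p<\infty$. So \eqref{eq:key} gives functions $r_j$, converging in every such $L^p$, with
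\begin{equation}\label{eq:Rj}
\Scal(\omega_j,f_j)\ge r_j,\qquad\lim_jr_j=n\beta(h(g)-g)\ge n\big(\mu(g-\eps)-1\big).
\end{equation}

\section{The minimax formula}\label{s:proof}

\subsection{From long segments to test configurations}

\begin{lemma}\label{lem:limit}
Fix $\eps$, $B$ and $h$. Suppose that $\sigma_T\to\sigma$ and $\rho_T\to\rho$ weakly along a sequence $T\to\infty$. For every $\eta>0$ there are algebraic rays $\phi'$ on $L_\eps$ and $\psi'$ on $L$, related as in Proposition \ref{prop:alg}, such that
\[
\bG_p(\phi')\le\bG_p(\sigma)+\eta,\qquad\bG_p(\rho)\le\bG_p(\psi')+\eta\qquad(p=n,\,n+1).
\]
\end{lemma}

\begin{proof}
The geodesics $u^T_t$ given by Proposition \ref{prop:fixed} have velocities in $[\eps,B]$. Along a subsequence they converge in $L^1$, for each $t$, to a subgeodesic ray $u_t$ starting at $\phi_0$, with velocities in $[\eps,B]$. By Lemmas \ref{lem:e}(i) and \ref{lem:g},
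\begin{equation}\label{eq:lim1}
e(\phi_0+\lambda t,u_t)\le t\,\widehat\sigma(\lambda).
\end{equation}

By Kiselman's minimum principle, $v_\lambda=\inf_{t\ge0}(u_t-\lambda t)$ is psh or identically $-\infty$. It decreases with $\lambda$, and $v_\eps=\phi_0$. Let $k$ be a large multiple of $\beta$, and let $\lambda$ range over $k^{-1}\Z\cap[\eps,B]$. Legendre duality gives $u_t\le\max_\lambda(v_\lambda+\lambda t)+t/k$.

Fix a large multiple $k_0$ of $\beta$, independent of $k$. Consider the sections of $(k+k_0)L_\eps$ that are square integrable for $e^{-kv_\lambda-k_0\phi_0}\omega_0^n$, and choose an orthonormal basis $(s_{\lambda,i})_i$ of $\bT$-eigensections. The Ohsawa-Takegoshi theorem gives $\sum_i|s_{\lambda,i}|^2\ge C^{-1}e^{kv_\lambda+k_0\phi_0}$, as in \cite{De}. Define the algebraic ray
\[
\phi'_t=\frac1{k+k_0}\log\sum_{\lambda,i}e^{k\lambda t}|s_{\lambda,i}|^2.
\]
Its velocities lie in $[a,B]$, and $(k+k_0)\phi'_t\ge ku_t+k_0\phi_0-t-C$. By \eqref{eq:lim1},
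\begin{equation}\label{eq:lim2}
\widehat{\DHm(\phi')}\le\widehat\sigma+O(1/k)
\end{equation}
uniformly on $\R$. Since $v_\lambda+\lambda t\le u_t$, the integral of $e^{(k+k_0)\phi'_t-ku_t-k_0\phi_0}\omega_0^n$ is at most the number of sections. As $\phi'_t\ge\phi_0-C_k$, it follows that $\int e^{k(\phi'_t-u_t)}\omega_0^n\le C_k$.

Let $\psi'$ be given by Proposition \ref{prop:alg}, and write $e^{\beta(\psi'_t-\phi'_t)}=F_t\,\omega_0^n$. For $t\ge1$ we have $\int F_t\,\omega_0^n\le C_kt^n$. The supremum of an $\omega_0$-psh function exceeds its mean by a bounded amount, so Jensen's inequality gives $\sup F_t\le C_kt^ne^{\beta Bt}$. H\"older's inequality with exponent $k/\beta$ now yields (compare \cite[\S2]{DZ2})
\begin{equation}\label{eq:lim3}
\int_Me^{\beta(\psi'_t-u_t)}\le C_kt^ne^{\beta^2Bt/k}.
\end{equation}

Return to the smooth flows $\psi^j$ on $[0,T]$, and fix $0<t<T$. Apply Lemma \ref{lem:e}(iii) on $[t,T]$ and on $[0,t]$, then the triangle inequality and \eqref{eq:Jensen}. This gives
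\[
t\int(\lambda-f_j)_+\omega_j^n\le e(\psi^j_0+\lambda t,\psi'_t)+\eps L^n\log\Big(1+\frac{(2B)^{n+2}}{L^n}\int e^{\beta(\psi'_t-\phi^j_t)}\Big).
\]
Let $j\to\infty$ and then $T\to\infty$. Divide by $t$ and let $t\to\infty$. By \eqref{eq:lim3} we obtain
\begin{equation}\label{eq:lim4}
\widehat\rho\le\widehat{\DHm(\psi')}+O(1/k).
\end{equation}
The left hand sides of \eqref{eq:lim2} and \eqref{eq:lim4} vanish on $(0,a]$, so \eqref{eq:cake} proves the lemma for large $k$.
\end{proof}

\begin{proposition}\label{prop:vol}
There is $C$, depending only on $(M,L,\bT)$, such that for all small $\eps$
\[
n(1-C\eps)\limsup_{T\to\infty}\bV(\rho_T)^{\frac1{n+1}}\le\big(C(\mu+\eps)-\Ya^\bT\big)_++C(\beta B^{-n})^{\frac1{n+1}}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:limit} along a sequence realising the upper limit. By \eqref{eq:mass},
\[
\bG(\phi')-\bG(\psi')\le-n\eps\bV(\phi')+C\eps\mu\,\bG(\psi')+C(B^{-n}+\eta).
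\]
Put $x=\bV(\psi')^{1/(n+1)}$. H\"older's inequality gives $\bG(\psi')\le Cx^n$, and Proposition \ref{prop:alg} gives $\bV(\phi')\ge(1-C\eps)x^{n+1}$. Inserting these estimates in \eqref{eq:alg} and dividing by $\eps$, we find
\[
n(1-C\eps)x^{n+1}\le\big(C(\mu+\eps)-\Ya^\bT\big)x^n+C\beta(B^{-n}+\eta).
\]
This bounds $x$ as claimed, with $B^{-n}+\eta$ in place of $B^{-n}$. Since $\bV(\rho)\le x^{n+1}+\eta$, it remains to let $\eta\to0$.
\end{proof}

\subsection{A lower bound for the velocity}

To obtain strictly positive curvature from \eqref{eq:Rj}, we need $g$ to be large at every point. The proof uses auxiliary Monge-Amp\`ere equations, in the manner of Chen and Cheng \cite{CC}.

\begin{lemma}\label{lem:Harnack}
There are $\mu_0,c_0>0$, depending only on $(M,L)$, with the following property. If $\mu\le\mu_0$, $0<\gamma\le B$ and $\gamma\,\bG(\rho_T)^{1/n}\le c_0$, then $g\ge\gamma/m-C/T$, where $C$ does not depend on $T$.
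\end{lemma}

\begin{proof}
In this proof $C$ is independent of $T$ and $j$, and $j$ is large depending on $T$. Fix a K\"ahler metric $\phi_H$ on $H$, with curvature $\omega_H$. By \cite{Ti} there is $\alpha\in(0,1)$ such that $\int e^{-8\alpha w}\omega_0^n\le C$ for all $\omega_H$-psh functions $w$ with $\sup w=0$. Choose $\mu_0\le1$ and $c_0$ with $\mu_0(L^n)^{1/n}+2c_0<\alpha(H^n)^{1/n}$.

By \eqref{eq:h} and the convergence of $g_j$ and $y_j$, there are smooth functions $\epsilon_j\ge0$, tending to $0$ in every $L^p$ with $p<\infty$, such that
\begin{equation}\label{eq:err}
y_j\le(1+\eps\mu)g_j+\epsilon_j\quad\text{on the closed set }\{g_j\le(1-2\eps)B\}.
\end{equation}
The norm of $\mu f_j+2\gamma+\beta\epsilon_j$ in $L^n(\nu_j)$ is less than $\alpha(H^n)^{1/n}$. By Yau's theorem there is a smooth $\omega_H$-psh function $w$ with $\sup w=0$ and
\[
\alpha\big((\omega_H+dd^cw)^n/\nu_j\big)^{1/n}>\mu f_j+2\gamma+\beta\epsilon_j.
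\]
Consider the subgeodesic on $L_\eps$ given by
\[
v_t=(1-m\eps)\psi^j_t+\eps(\phi_H+\alpha w+\gamma t)-C,
\]
with $C$ chosen so that $v_0\le\phi_0$.

We claim that $v_T\le u^j$. Otherwise $v_T-u^j$ has a positive maximum $b$ at some point. Then $v_t-b$ lies below the geodesic from $\phi_0$ to $u^j$, and touches it at this point at time $T$. There we have $g_j\le\dot v_T$, and $\dot v_T=(1-m\eps)f_j+\eps\gamma\le(1-2\eps)B$ because $m\ge4$. At the same point $dd^cu^j\ge dd^cv_T$, so Minkowski's determinant inequality gives
\[
y_j>(1-m\eps)f_j+\eps\mu f_j+2\eps\gamma+\epsilon_j\ge(1+\eps\mu)\dot v_T+\epsilon_j.
\]
This contradicts \eqref{eq:err} and proves the claim.

Put $x=u^j-\phi_0-\gamma T/m$ and $m'=m/(1-m\eps)$. The claim reads
\[
(1-m\eps)(\psi^j_T-\psi_0-\gamma T/m)\le x-\eps\alpha w+C.
\]
It follows that
\begin{equation}\label{eq:nuj}
\nu_j=f_j^2e^{\beta(\psi^j_T-u^j)}\le Ce^{m'x-2\alpha w}\omega_0^n.
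\end{equation}
Let $z$ be the K\"ahler metric on $L_\eps$ with $\sup(z-\phi_0)=0$ and $\MA(z)=c'(1+\epsilon_j)^ne^{-2\alpha w}\omega_0^n$, where $c'$ is a constant. The function $(1+\epsilon_j)^ne^{-2\alpha w}\ge1$ is bounded in $L^2$. So $C^{-1}\le c'\le C$, and $z\ge\phi_0-C$ by Ko\l odziej's estimate.

Let $sT=\min(u^j-z)$. The subgeodesic $z+st$ lies below the geodesic from $\phi_0$ to $u^j$. At a minimum point of $u^j-z$ we therefore have
\[
g_j\le s,\qquad\MA(z)\le\MA(u^j)=y_j^n\nu_j,\qquad x\le(s-\gamma/m)T.
\]
If $s<\gamma/m$, then \eqref{eq:err} applies at this point, and with \eqref{eq:nuj} it gives $c'\le Ce^{m'(s-\gamma/m)T}$. So $s\ge\gamma/m-C/T$ in all cases, and $u^j\ge\phi_0+\gamma T/m-C$. Let $j\to\infty$ and use $g\ge(u-\phi_0)/T$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:Kss}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Y'$ be the supremum of $\Y(\omega)$ over the $\bT$-invariant forms $\omega$. Proposition \ref{prop:upper}, applied to $\bT$ and to the trivial torus, gives
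\[
\Y'\le\Y^\bT\le\Ya^\bT,\qquad\Y'\le\Y\le\Ya\le\Ya^\bT.
\]
It is thus enough to show that $\Y'\ge\min(\Ya^\bT,0)$, and that $\Y'>0$ if $\Ya^\bT>0$.

Take $\mu=0$. By \eqref{eq:Ylower} and \eqref{eq:Rj},
\[
\Y'\ge\liminf_j\Y(\omega_j)\ge-n\bV(\rho_T)^{1/(n+1)}.
\]
Let $T\to\infty$, then $B\to\infty$, then $\eps\to0$. Proposition \ref{prop:vol} gives $\Y'\ge\min(\Ya^\bT,0)$.

Assume now that $\Ya^\bT>0$. Fix $\mu\in(0,\mu_0]$ and $\eps$ so small that the first term on the right in Proposition \ref{prop:vol} vanishes. Put $\gamma=m(3/\mu+1)$. Since $\bG(\rho_T)\le C\bV(\rho_T)^{n/(n+1)}$, we can fix $B\ge\gamma$ such that $\gamma\,\bG(\rho_T)^{1/n}\le c_0$ for all large $T$. By Lemma \ref{lem:Harnack}, we can then fix $T$ such that $\mu(g-\eps)\ge2$. Now \eqref{eq:Rj} gives $\Scal(\omega_j,f_j)\ge n-k_j$, where $k_j\ge0$ tends to $0$ in every $L^p$ with $p<\infty$.

The forms $\omega_j$ lie in a fixed class, and $\log(\omega_j^n/\omega_0^n)$ is uniformly bounded. By \cite[Theorem 2.1]{GPSS}, such a family satisfies a Sobolev inequality $\|w\|_{L^{2q}}\le C\|w\|_{W^{1,2}(\omega_j)}$, with $q>1$ and $C$ independent of $j$. Hence \eqref{eq:conf} gives, for every positive function $w$,
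\[
\bS(\omega_j,f_jw^{-2/n})\ge\big(C^{-1}-C\|k_j\|_{L^{q/(q-1)}}\big)\|w\|^2_{W^{1,2}(\omega_j)}.
\]
Fix $j$ for which the bracket is positive. The embedding $W^{1,2}\subset L^{2+2/n}$ gives $\Y(\omega_j)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Kss}]
Assume (a). Since $\bar S\le0$, Proposition \ref{prop:Kss} and H\"older's inequality give $\bS\ge\bar S\,\bG\ge\EH_0\bV^{n/(n+1)}$ for every relatively ample positive pair. Equality holds for the trivial test configuration, so (b) follows. Theorem \ref{thm:main} gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is \cite[Theorem 1.4]{LLS2}.
\end{proof}

\section{The CR Yamabe invariant is not algebraic}\label{s:counter}

This section proves Theorem \ref{thm:counter}. The torus $\bT$ is trivial. Let $\omega_{\rm FS}$ and $\theta$ be the Fubini-Study form on $\pr^1$ and the flat form on $\Sigma_R$, both of area one. Put $\omega_0=\omega_{\rm FS}+\theta$, so that $\Ric(\omega_0)=2\omega_{\rm FS}$.

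\subsection{The algebraic side}

Since $S(\omega_0)>0$, we have $\Ya\ge\Y\ge\Y(\omega_0)>0$ for every $R$. By Lemma \ref{lem:EH}, $\Ya$ is determined by the Duistermaat-Heckman measures of the pairs $(L-\eps K,D-\eps Z)$. These are determined by dimensions of weight spaces. So $\Ya$ is unchanged when $(M,L)$ is conjugated by an automorphism of $\C$.

The $j$-invariant of $\Sigma_R$ is transcendental for all but countably many $R$, and any two transcendental numbers are conjugate. The corresponding pairs $(M_R,L_R)$ are therefore conjugate, and have the same $\Ya$.

\subsection{The analytic side}

Let $\omega=\omega_0+dd^c\phi$ be any K\"ahler form on $M_R$. For a smooth function $v$ on $\Sigma_R$ with $\theta+dd^cv\ge0$, let $p_v$ be the probability measure proportional to $e^{2(v-\phi)}\omega_0^2$.

\begin{lemma}\label{lem:aff}
For every Borel set $U\subset M_R$,
\[
\Y(\omega)\le4\Big(\int_U\omega^2\Big)^{1/3}+4\cdot2^{1/3}\,p_v(M_R\setminus U)^{2/3}.
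\]
\end{lemma}

\begin{proof}
Define $f$ by $f^{-3}\omega^2=p_v$, so that $\bV(\omega,f)=1$. Then
\[
\Ric(\omega)=2\omega-2(\theta+dd^cv)-3dd^c\log f,
\]
whence $S(\omega)\le4-3\Delta\log f$. Since $\int f^{-2}(\Delta\log f)\,\omega^2=2\int f^{-2}|\partial\log f|^2\omega^2$, we get $\bS(\omega,f)\le4\int f^{-2}\omega^2$. Now apply H\"older's inequality on $U$ and on its complement.
\end{proof}

Take any sequence $R\to\infty$ and any K\"ahler forms $\omega_R=\omega_0+dd^c\phi_R$. We must show that $\limsup\Y(\omega_R)\le0$, and we may pass to subsequences. Put
\[
\bar\phi_R=-\tfrac12\log\int_{\pr^1}e^{-2\phi_R}\omega_{\rm FS}.
\]
Berndtsson's positivity theorem for direct images \cite{Bo}, applied to $-K_{\pr^1}$, says that $b_R=\theta+dd^c\bar\phi_R\ge0$. Normalise $\int\bar\phi_R\,\theta=0$. Then $\bar\phi_R$ is the convolution of the probability measure $b_R$ with the Green function of $\Sigma_R$. With $y=\operatorname{Im}z/R\in[0,1]$, $q=e^{-2\pi R}$ and $q_z=e^{2\pi iz}$, this Green function is
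\[
-2\pi R\big(y^2-y+\tfrac16\big)+\log|1-q_z|^2+\sum_{k\ge1}\log\big|(1-q^kq_z)(1-q^k/q_z)\big|^2.
\]
Hence $\bar\phi_R=R\,Q_R(y)+r_R$, where the functions $Q_R$ on $\R/\Z$ are uniformly bounded and uniformly Lipschitz. By Jensen's inequality, $\int e^{|r_R|/2}\theta\le C$. We may assume that $Q_R\to Q$ uniformly, and that $y_*(\omega_R^2)$ converges weakly to a measure $\kappa$ on $\R/\Z$.

The function $\lambda\mapsto\max_y(\lambda\cos2\pi y-Q(y))$ is convex. Choose $\lambda\in(0,1/\pi)$ at which it is differentiable. Then $\cos2\pi y$ is constant on the set $F$ of maximum points, so $F$ is finite.

We have $\theta+dd^c(\lambda R\cos2\pi y)=(1-\pi\lambda\cos2\pi y)\theta\ge0$. For $0<N\le R$ we may therefore use
\[
v=\Big(1-\frac NR\Big)\bar\phi_R+\frac NR\,\lambda R\cos2\pi y
\]
in Lemma \ref{lem:aff}. The image of $p_v$ in $\Sigma_R$ is proportional to
\[
e^{2(v-\bar\phi_R)}\theta=e^{2N(\lambda\cos2\pi y-Q_R)}\,e^{-2Nr_R/R}\,\theta.
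\]
For fixed $N$, the measures $y_*p_v$ thus converge in $L^1$ to the probability measure $p_N$ proportional to $e^{2N(\lambda\cos2\pi y-Q)}dy$.

Let $\eta>0$. Choose an open neighbourhood $W$ of $F$ with $\kappa(W\setminus F)<\eta$, and then $N$ with $p_N(W)>1-\eta$. As $p_N(F)=0$, there is a compact set $U_0\subset W\setminus F$ with $p_N(U_0)>1-\eta$. For large $R$, the set $U=y^{-1}(U_0)\subset M_R$ satisfies $\int_U\omega_R^2<\eta$ and $p_v(M_R\setminus U)<\eta$. Since $\eta$ is arbitrary, Lemma \ref{lem:aff} gives $\limsup\Y(\omega_R)\le0$. Hence $\Y(M_R,L_R)\to0$, and Theorem \ref{thm:counter} is proved.\qed

\end{document}
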